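\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{On the Brownian motion with a drift in non-periodic tubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brownian motion with a constant drift in an arbitrary tube of bounded
geometry is reduced to a one-dimensional diffusion. No periodicity,
stationarity or mixing is assumed. The transition density, which has order
$t^{-1/2}$, is approximated with an error $O(1/t)$ that is uniform in both
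space variables, in the tube and in bounded drifts. The effective
coefficients are found from the harmonic coordinate and the invariant
measure. For a non-zero drift we obtain an explicit Gaussian approximation
and an asymptotic expansion to all orders. The error $O(1/t)$ of this
Gaussian approximation is optimal in every tube that is not a cylinder. The
results are applied to periodic and stationary random tubes.
\end{abstract}

\section{Introduction}

Transport along channels, such as the pores of a membrane or of a rock, is
one of the settings of the theory of Brownian motors (see \cite{Rei} for a
survey of that theory). A charged particle diffuses in an infinite tube
$\Omega$, is reflected by the walls, and is pushed along the $x_1$-axis by a
constant field. The generator of this motion is
\[
L=\Delta+V\frac{\partial}{\partial x_1}
\]
with the Neumann condition on $\partial\Omega$.

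Koralov, Molchanov and Vainberg \cite[Theorem 2.1]{KMV} proved the following
for a periodic tube. If the initial function varies along the axis on the
scale $1/\varepsilon$, then for $t\geq{\rm const}/\varepsilon^2$ the solution
of $u_t=Lu$ is within $O(\varepsilon)$ of the solution of a one-dimensional
equation with a constant drift $V_{\rm eff}$ and a constant diffusivity
$\sigma^2$. Their description of the problem also mentions stationary random
tubes, but their proof uses the Bloch decomposition and needs periodicity.
This leads to three questions.

1. Does the reduction to one dimension hold, with the same error, if nothing
is assumed about the large-scale structure of the tube?

2. What takes the place of $V_{\rm eff}$ and $\sigma^2$ when spatial averages
need not exist?

3. Is the error optimal, and what are the next terms?

We answer the first two questions for all $V$ and the third one for
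$V\neq0$. The only assumptions are bounded width, uniform smoothness and
uniform connectedness. The estimate in the reduction theorem is uniform as
$V\to0$, so it also covers the times $t\sim V^{-2}$ at which the motion turns
from diffusive to ballistic.

Let us compare this with earlier work. Sharp asymptotics of the heat kernel
are known in periodic media, see \cite{GS,HKN}. Random channels were studied
in \cite{FH} in the limit of vanishing width. The closest results without
periodicity are those of Dolgopyat and Goldsheid on random walks on a strip.
In \cite{DG1} they prove a local limit theorem, without a rate, for transient
walks in almost every i.i.d. environment. In \cite{DG2} they treat recurrent
walks in a fixed environment in which certain spatial averages converge at a
given rate. They obtain a local limit theorem and a central limit theorem
with a polynomial error (nearly $t^{-1/8}$ in the i.i.d. and Diophantine
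quasi-periodic cases). A local limit theorem for a transient walk in a frozen
environment on the line is proved in \cite{LS}, and rates in the quenched
central limit theorem on $\mathbb Z$ are found in \cite{AP}. The form of our
leading term, a Gaussian multiplied by the invariant density, is the one
familiar from these local limit theorems. What is new here is the absence of
any averaging assumption, the error $O(1/t)$, its uniformity in the drift,
and the complete expansion. On the other hand, \cite{AP,DG1} allow traps of
unbounded depth, which our assumptions exclude.

Several of our ingredients are borrowed. Harmonic coordinates are a classical
tool \cite{Koz} and are used in \cite{KMV,DG2}. Our one-dimensional equation
is a smoothed version of the effective dynamics of Legoll and Leli\`evre
\cite{LL}; a harmonic reaction coordinate was proposed in \cite{BS}. The last
step in the proof of the expansion is the classical Edgeworth argument. For
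recent expansions of this kind for inhomogeneous Markov chains, see
\cite{HPW}.

The Bloch decomposition is replaced by two estimates. The first one, of
Saint-Venant type, bounds the gradient of a solution by its flux through the
cross-sections. The second one bounds the resolvent outside a parabola and
uses the steady current to gain the factor that the usual energy estimate
loses.

The paper is organized as follows. Lemma \ref{lh} introduces the harmonic
coordinate and the invariant density. Theorem \ref{t1} gives the reduction to
one dimension, Theorem \ref{t2} the Gaussian approximation, and Theorem
\ref{t3} the expansion. The two estimates just mentioned are Lemmas \ref{lg}
and \ref{lr}. In the last section we recover the error estimate of \cite{KMV}
and prove a local limit theorem and the Einstein relation for ergodic random
tubes.

\section{The model and the main results.}

Let $\Omega\subset\R^d$, $d\geq2$, be a domain. We write $x=(s,z)$ with
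$s=x_1$, and put
\[
S_r=\Omega\cap\{s=r\},\qquad \Omega(r,\ell)=\Omega\cap\{|s-r|<\ell\},\qquad
\Omega_r=\Omega(r,1).
\]
We call $\Omega$ a \textit{regular tube} if, for some $K\geq1$,

(a) $|z|<K$ in $\Omega$, and no cross-section $S_r$ is empty;

(b) in the ball of radius $1/K$ about each boundary point, $\Omega$ is, in
suitable Cartesian coordinates, the region above the graph of a function
whose $C^3$-norm is at most $K$;

(c) any $x,y\in\Omega$ can be joined in $\Omega$ by a path of length at most
$K(1+|x_1-y_1|)$.

\noindent
Dead ends and disconnected cross-sections are allowed. Every connected smooth
periodic tube of bounded width is regular. From now on $\Omega$ is regular
and $0\leq V\leq V_0$; negative drifts are covered by the reflection
$s\to-s$. Unless stated otherwise, the positive constants $c,C$ depend only
on $d,K,V_0$.

Let $\mathbf n$ be the exterior normal. We study the problem
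\begin{equation}\label{pr}
\frac{\partial u}{\partial t}=Lu,~~x\in\Omega;\qquad
\frac{\partial u}{\partial\mathbf n}\Big|_{\partial\Omega}=0;\qquad
u|_{t=0}=\varphi .
\end{equation}
Its solution is $u=\int_\Omega p(t,x,y)\varphi(y)dy$, where $p$ is the
transition density. The Neumann condition is understood whenever $L$, or one
of the operators $L^\dagger$, $H$ below, is applied to a function on
$\Omega$. We denote the norm in $L_\nu$ by $\|\cdot\|_\nu$ and put
$G(\tau,\zeta)=(4\pi\tau)^{-1/2}e^{-\zeta^2/(4\tau)}$.

\begin{lemma}\label{lh}
1) Up to an additive constant, there is a unique function $h$ with bounded
gradient such that $Lh=V$ and, if $V=0$, $\int_{S_r}h_s\,dz=1$. It satisfies
\begin{equation}\label{hb}
|\nabla h|\leq C,\qquad \int_{S_r}h_s\,dz\geq c,\qquad
h(y)-h(x)\geq c(y_1-x_1)-C\quad(y_1\geq x_1).
\end{equation}

2) If $V>0$, there is a unique bounded function $\mu$ for which the current
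$J=V\mu e_1-\nabla\mu$ satisfies
\[
\dv J=0,\qquad J\cdot\mathbf n|_{\partial\Omega}=0,\qquad
\int_{S_r}J_1\,dz=V.
\]
Moreover, $c\leq\mu\leq C$ and $|J|\leq CV$.
\end{lemma}

For $V=0$ we put $\mu=1$, $J=0$. We call $h$ the \textit{harmonic coordinate}
and $\mu$ the \textit{invariant density}. They define two measures on the
line:
\[
\fm(I)=\int_{\{h\in I\}}\mu\,dx,\qquad
\fe(I)=\int_{\{h\in I\}}|\nabla h|^2\mu\,dx .
\]
A pair of functions $\rho,a\in C^1(\R)$ is called \textit{admissible}, with
constant $K_1$, if
\begin{equation}\label{adm}
K_1^{-1}\leq\rho,a\leq K_1,\qquad |\rho'|\leq K_1,\qquad a'=V(\rho-1),
\end{equation}
and, for every bounded interval $I$,
\begin{equation}\label{disc}
\Big|\fm(I)-\int_I\rho\,d\xi\Big|\leq K_1,\qquad
\Big|\fe(I)-\int_Ia\,d\xi\Big|\leq K_1 .
\end{equation}
The effective equation is
\begin{equation}\label{eff}
\frac{\partial w}{\partial t}=\cL w:=
D(\xi)\frac{\partial^2w}{\partial\xi^2}+V\frac{\partial w}{\partial\xi},
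\qquad D=\frac a\rho .
\end{equation}
Let $q(t,\xi,\eta)$ be its transition density with respect to
$\rho(\eta)d\eta$.

\begin{theorem}\label{t1}
1) The functions $\rho=G(1,\cdot)*\fm$ and $a=G(1,\cdot)*\fe$ form an
admissible pair with $K_1=K_1(d,K,V_0)$.

2) For every admissible pair, all $x,y\in\Omega$ and all $t\geq2$,
\begin{equation}\label{main}
|p(t,x,y)-\mu(y)q(t,h(x),h(y))|\leq\frac Ct,\qquad C=C(d,K,V_0,K_1).
\end{equation}
Hence the solution of (\ref{pr}) satisfies
\[
|u(t,x)-w(t,h(x))|\leq\frac Ct\|\varphi\|_1,
\]
where $w(t,\xi)=\int_\Omega q(t,\xi,h(y))\varphi(y)\mu(y)dy$ solves
(\ref{eff}).
\end{theorem}

\noindent\textbf{Remarks.} 1. If $\varphi=\varphi_0(\varepsilon s,z)$ with
$\varphi_0\in L_1(\R^d)$, and $t\geq{\rm const}/\varepsilon^2$, then the error
is $O(\varepsilon)$. This is the error obtained in \cite{KMV} for periodic
tubes.

2. In a periodic tube one can take $\rho$ and $a$ to be constants, see
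Section 3.

\medskip
For $V>0$ the answer can be made explicit. In the next three statements and
in their proofs, the constants depend on $d$, $K$ and $V$. Put
\[
\zeta=h(y)-h(x)-Vt,\qquad
\Sigma(t,x)=\frac1V\int_{\{h(x)<h<h(x)+Vt\}}|\nabla h|^2\mu ,
\]
\[
p_0(t,x,y)=\mu(y)G(\Sigma(t,x),\zeta).
\]
Thus the variance is determined by the part of the tube that the particle is
expected to cross. By Lemma \ref{lh}, $ct\leq\Sigma\leq Ct$ for large $t$.

\begin{theorem}\label{t2}
Let $V>0$.

1) There is a constant $t_0$ such that for $t\geq t_0$, $x,y\in\Omega$ and
every $N\geq1$,
\begin{equation}\label{gauss}
|p-p_0|\leq C_N\big(t^{-1}e^{-c\zeta^2/t}+t^{-N}\big),\qquad
\int_\Omega|p-p_0|\,dy\leq Ct^{-1/2}.
\end{equation}

2) If $\sup_{x,y}|p-p_0|=o(1/t)$ as $t\to\infty$, then $\Omega$ is a straight
cylinder.
\end{theorem}

The second bound in (\ref{gauss}) gives the error $O(t^{-1/2})$ for all
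bounded initial functions, without any decay or slow variation.

The higher terms involve the adjoint of $L$ in $L_2(\mu\,dx)$, which we denote
by $L^\dagger$. The definition of $J$ gives
\begin{equation}\label{LL}
\mu Lu=\dv(\mu\nabla u)+J\cdot\nabla u,\qquad
\mu L^\dagger u=\dv(\mu\nabla u)-J\cdot\nabla u .
\end{equation}
The solutions in the following lemma play the role of the Bloch waves.

\begin{lemma}\label{lj}
Let $V>0$. There are a constant $\delta>0$ and functions $\Phi(\lambda,x)$,
$\Psi(\lambda,x)$, analytic in $|\lambda|<2\delta$, such that
\[
Le^\Phi=\lambda e^\Phi,\qquad L^\dagger e^\Psi=\lambda e^\Psi,\qquad
|\nabla\Phi|+|\nabla\Psi|\leq C|\lambda| .
\]
The quantity $W(\lambda)=\int_{S_r}e^{\Phi+\Psi}(J_1+\mu\Phi_s-\mu\Psi_s)dz$
does not depend on $r$. The function
\[
A(\lambda,y)=\mu(y)e^{\Phi(\lambda,y)+\Psi(\lambda,y)}/W(\lambda)
\]
is analytic in the same disc, $|A|\leq C$, and $A(0,y)=\mu(y)/V$.
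\end{lemma}

The Taylor coefficients $\Phi_j$ of $\Phi$ have bounded gradients and are
found, up to additive constants, from
\begin{equation}\label{rec}
\Phi_1=h/V,\qquad
L\Phi_j=-\sum_{i=1}^{j-1}\nabla\Phi_i\cdot\nabla\Phi_{j-i},\quad j\geq2 .
\end{equation}
The coefficients of $\Psi$ are found in the same way, starting from
$L^\dagger\Psi_1=1$. Define $T$, $Q$ and $c_j$, all depending on $x,y$, by
\[
\Theta(\lambda):=\Phi(\lambda,x)-\Phi(\lambda,y)=-T\lambda+Q\lambda^2+\dots,
\qquad
A(\lambda,y)e^{\Theta(\lambda)+T\lambda-Q\lambda^2}=\sum_{j\geq0}c_j\lambda^j .
\]

\begin{theorem}\label{t3}
Let $V>0$ and $n=y_1-x_1$. For every sufficiently small $c_*>0$ there is
$t_0$ such that the following holds for $t\geq t_0$. If $n<c_*t$, then
$p(t,x,y)\leq Ce^{-ct}$. If $n\geq c_*t$, then for every $N\geq1$,
\begin{equation}\label{exp}
\Big|p(t,x,y)-\sum_{j=0}^{3N-1}c_j\,\frac{\partial^j}{\partial t^j}
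G(Q,t-T)\Big|\leq C_N\,t^{-(N+1)/2}.
\end{equation}
Here $c_0=\mu(y)/V$, $|c_1|+|c_2|\leq C$ and $|c_j|\leq Cn^{j/3}$.
\end{theorem}

In the setting of Remark 1, this determines $u$ up to $O(\varepsilon^N)$ for
every $N$.

\medskip
We now list the standard local facts used in the proofs. By (a) and (b), the
volume of $\Omega_r$ lies between $c$ and $C$. Let $\ell\geq1$,
$\ell^*=5K\ell$, and let $H$ be the sum of $\Delta$ and a real vector field
bounded by $C$. Then
\begin{align}
\inf_{k\in\mathbb C}\|u-k\|_{L_2(\Omega(r,\ell))}
&\leq C_\ell\|\nabla u\|_{L_2(\Omega(r,\ell^*))},\label{P}\\
\sup_{\Omega_r}u&\leq C\Big(\inf_{\Omega_r}u+\sup_{\Omega(r,5K)}|Hu|\Big)
\quad\text{if }u\geq0\text{ in }\Omega(r,5K),\label{H}\\
\sup_{\Omega_r}(|u|+|\nabla u|)&\leq C(1+|\lambda|)^C
\Big(\|u\|_{L_2(\Omega(r,2))}+\sup_{\Omega(r,2)}|(H-\lambda)u|\Big).\label{E}
\end{align}
These are the Poincar\'e inequality, the Harnack inequality and the local
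$W^{2,\nu}$ estimate \cite{ADN,GT}. They are applied in a bounded number of
balls and boundary charts, which are linked by chains of bounded length
because of (c). We also use the Gaussian upper bounds at time one
\cite[Chapter 6]{Ou}:
\begin{equation}\label{one}
p(1,x,y)\leq Ce^{-c(x_1-y_1)^2},\qquad q(1,\xi,\eta)\leq Ce^{-c(\xi-\eta)^2}.
\end{equation}
Whenever (\ref{eff}) is involved, the constants may also depend on $K_1$.

Our first estimate concerns the operators
\[
H=m^{-1}e^{-Vs}\dv(me^{Vs}\nabla),\qquad c\leq m\leq C,\quad|\nabla m|\leq C,
\]
and the flux $\cF u(r)=\int_{S_r}mu_s\,dz$. By the divergence theorem,
\begin{equation}\label{flux}
e^{Vr'}\cF u(r')-e^{Vr}\cF u(r)=\int_{\{r<s<r'\}}me^{Vs}Hu\,dx .
\end{equation}
The operator $L$ corresponds to $m=1$. Once Lemma \ref{lh} is proved,
$L^\dagger$ also belongs to this class, with $m=\mu^2$, after the reflection
$s\to-s$.

\begin{lemma}\label{lg}
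1) There is a constant $\gamma>0$ such that, if $\nabla u$ and $Hu$ are
bounded, then
\begin{equation}\label{sv}
|\nabla u(x)|\leq C\sup_{y\in\Omega}e^{-\gamma|x_1-y_1|}
\big(|Hu(y)|+|\cF u(y_1)|\big).
\end{equation}

2) If $u$ is also bounded and $0<\theta\leq1$, then
\begin{equation}\label{lip}
\|\nabla u\|_\infty\leq C\big(\theta\|u\|_\infty+(V+\theta)^{-1}\|Hu\|_\infty\big).
\end{equation}

3) Let $V>0$ and let $f$ be bounded. Then $Hu=f$ has a solution with bounded
gradient, unique up to a constant. The gradient $\cK f:=\nabla u$ satisfies,
for all $r$,
\begin{equation}\label{K}
\|e^{\beta|s-r|}\cK f\|_\infty\leq CV^{-1}\|e^{\beta|s-r|}f\|_\infty,\qquad
0\leq\beta\leq\min(\gamma,V/2).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} We may assume that $u$ is real. Let $u^-(r)$ and
$u^+(r)$ be its infimum and supremum over $S_r$. Fix a large $N$, and let
$\epsilon$ be the supremum of $|Hu|+|\cF u|$ over $|s|\leq N$.

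Suppose that $\omega=u^-(r')-u^+(r)>0$ for some $r,r'\in[-N,N]$. Between the
two cross-sections put $\phi=\min(\omega,(u-u^+(r))_+)$. This function equals
$0$ on $S_r$ and $\omega$ on $S_{r'}$, and we extend it to $\Omega$ by these
constants. Then (\ref{P}) and the Green formula between the cross-sections
give
\[
\omega^2\leq C_N\int me^{Vs}|\nabla\phi|^2
=C_N\int me^{Vs}\nabla u\cdot\nabla\phi\leq C_N\epsilon\omega .
\]
So $u^-(r')\leq u^+(r)+C_N\epsilon$ for all such $r,r'$. After subtracting
$\inf_{|r|\leq N}u^+(r)$ from $u$, we have
\begin{equation}\label{sign}
u^+(r)\geq0,\qquad u^-(r)\leq C_N\epsilon,\qquad |r|\leq N .
\end{equation}

Let $B(\ell)=\sup_{\Omega(0,\ell)}|u|$. For $\ell+5K\leq N$ and $|r|<\ell$, we
apply (\ref{H}) to the two functions $B(\ell+5K)\pm u$. By (\ref{sign}), each
of them has supremum at least $B(\ell+5K)-C_N\epsilon$ over $\Omega_r$. Hence
\[
B(\ell)\leq\vartheta B(\ell+5K)+C_N\epsilon,
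\]
where $\vartheta<1$ does not depend on $N$. Also, by (c) and (\ref{sign}),
$B(N)\leq CN\sup_{\Omega(0,N^*)}|\nabla u|+C_N\epsilon$. We iterate and then
use (\ref{E}):
\[
\sup_{\Omega_0}|\nabla u|\leq CNe^{-cN}\sup_{\Omega(0,N^*)}|\nabla u|+C_N\epsilon .
\]
The same bound holds around every cross-section. Fix $N$ with
$CNe^{-cN}\leq1/4$, and then $\gamma$ with $e^{\gamma N^*}\leq2$. The finite
number $X=\sup_ye^{-\gamma|x_1-y_1|}|\nabla u(y)|$ is then at most $X/2$ plus
the right-hand side of (\ref{sv}). This proves (\ref{sv}).

If $V>0$, we can let the left end in (\ref{flux}) tend to $-\infty$ and get
\begin{equation}\label{flux2}
\cF u(r)=\int_{\{s<r\}}e^{V(s-r)}mHu\,dx .
\end{equation}
Together with (\ref{sv}), this gives the bound (\ref{K}), the uniqueness in
part 3, and (\ref{lip}) for $V\geq\theta$. If $V<\theta$, the Caccioppoli
inequality gives
\[
\int_{\Omega(r,1/\theta)}|\nabla u|^2\leq
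C\big(\theta\|u\|_\infty^2+\theta^{-1}\|u\|_\infty\|Hu\|_\infty\big).
\]
Thus $|\cF u|\leq C(\theta\|u\|_\infty+\theta^{-1}\|Hu\|_\infty)$ at some point
within $1/\theta$ of $r$, and by (\ref{flux}) also at $r$. Now (\ref{lip})
follows from (\ref{sv}).

It remains to prove existence. Let $f$ have bounded support, and put
$u_\lambda=(H-\lambda)^{-1}f$, $\lambda>0$. By the maximum principle,
$|\lambda u_\lambda|\leq\|f\|_\infty$. So $\nabla u_\lambda$ is bounded by
(\ref{E}), and the bound already proved gives
$|\nabla u_\lambda|\leq C\|f\|_\infty/V$. The operator $H$ is self-adjoint in
$L_2(me^{Vs}dx)$ and has no kernel there, so $\lambda u_\lambda\to0$ as
$\lambda\to0$. Therefore, for a fixed point $x^0$, a subsequence of
$u_\lambda-u_\lambda(x^0)$ converges locally to a solution. For a general
bounded $f$ we truncate $f$ and pass to the limit once more. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lh}.} We start with $\mu$. Let $V>0$.
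Minimize $\int e^{Vs}|\nabla k|^2$ among the functions equal to $1$ for $s<-N$
and to $0$ for $s>N$. The minimizer lies between $0$ and $1$ and satisfies
$Lk=0$ for $|s|<N$. After multiplying it by a suitable positive constant, we
have
\[
\int e^{Vs}\nabla k\cdot\nabla\phi=V\big(\phi|_{s<-N}-\phi|_{s>N}\big)
\]
for all $\phi\in H^1_{\rm loc}(\overline\Omega)$ that are constant on both
ends. Taking for $\phi$ functions of $s$, and then truncations of $k$, we find
\begin{equation}\label{lev}
\cF k(r)=-Ve^{-Vr}\quad(|r|<N),\qquad
\int_{\{\alpha\leq k\leq\beta\}}e^{Vs}|\nabla k|^2\leq V(\beta-\alpha).
\end{equation}

Let $|r|+5K+1/V<N$ and $\alpha=\inf_{\Omega_r}k$. The means of
$\min(k,\alpha)$ over $\Omega_{r+j}$, $j=0,1,\dots$, pass from $\alpha$ to $0$.
We estimate their increments by (\ref{P}) and use the Cauchy--Schwarz
inequality and (\ref{lev}):
\[
\alpha^2\leq CV\alpha\sum_{j\geq0}e^{-V(r+j)}\leq C\alpha e^{-Vr}.
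\]
Next let $\beta=\sup_{S_r}k$. By minimality, $k\leq\beta$ for $s>r$. The two
relations (\ref{lev}) give
\[
V\beta\geq\int_{\{r<s<r+1/V\}}e^{Vs}|\nabla k|^2
\geq c\int_r^{r+1/V}V^2e^{-Vs}ds\geq cVe^{-Vr}.
\]
By (\ref{H}), $ce^{-Vs}\leq k\leq Ce^{-Vs}$ in $\Omega_r$. Let $N\to\infty$
along a subsequence, keep the notation $k$ for the limit, and put
$\mu=e^{Vs}k$. Then $c\leq\mu\leq C$. The field $J=-e^{Vs}\nabla k$ has the
three required properties, and it is bounded by (\ref{E}). From (\ref{lev}) we
also have $\int_Ue^{Vs}|\nabla k|^2\leq V\osc_Uk$ for bounded
$U\subset\Omega$. Hence (\ref{E}), (\ref{P}) and (c) give
\[
\sup_{\Omega_r}|J|^2\leq Ce^{2Vr}\int_{\Omega(r,10K)}|\nabla k|^2
\leq CVe^{Vr}\osc_{\Omega(r,10K)}k\leq CV\|J\|_\infty .
\]
So $|J|\leq CV$.

By (\ref{LL}), $\mu Lu=\dv(\mu\nabla u+uJ)$. The oscillation of $u$ on a
cross-section is controlled by the gradient nearby, because of (c). Therefore
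\begin{equation}\label{W}
\int_{\{x_1<s<y_1\}}\mu Lu=V(u(y)-u(x))+O(\|\nabla u\|_\infty).
\end{equation}
If $\nabla u$ and $Lu$ decay exponentially, then $u$ has limits at both ends
of the tube, and the same computation gives
\begin{equation}\label{W2}
\int_\Omega\mu Lu=V(u(+\infty)-u(-\infty)).
\end{equation}
This identity holds for any bounded $\mu$ with the properties in part 2. By
Lemma \ref{lg} it determines $\int\mu f$ for all bounded $f$ with bounded
support. So $\mu$ is unique.

For $V>0$, Lemma \ref{lg} gives the existence and uniqueness of $h$ and the
bound $|\nabla h|\leq C$. By (\ref{flux2}),
\begin{equation}\label{fh}
\cF h(r)=V\int_{\{s<r\}}e^{V(s-r)}dx\in[c,C].
\end{equation}
For $V=0$ we take a limit of these functions along a sequence $V\to0$ and
divide it by its flux, which is a constant in $[c,C]$. Uniqueness follows from
(\ref{sv}).

It remains to prove the last inequality in (\ref{hb}). Let $n=y_1-x_1$. For
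$V>0$, (\ref{W}) gives $h(y)-h(x)\geq cn-C/V$. This suffices if $Vn\geq C_0$,
where $C_0$ is a large constant. So let $Vn<C_0$, which includes the case
$V=0$. Note that $h^-(r)\leq h^+(r')$ whenever $r<r'$. Otherwise a truncation
$\phi$ of $h$ would equal some $\omega>0$ on $S_r$ and $0$ on $S_{r'}$, and
integration between these cross-sections would give
\[
\int e^{Vs}|\nabla\phi|^2=-\omega e^{Vr}\cF h(r)-V\int e^{Vs}\phi<0 .
\]
Hence $h(x)-C\leq h\leq h(y)+C$ in $U=\Omega\cap\{x_1<s<y_1\}$. Multiply
$Lh=V$ by $e^{V(s-x_1)}(h-h(x))$ and integrate over $U$. Since
$\cF h\geq c$ and $Vn<C_0$, we get
\[
cn\leq\int_U|\nabla h|^2\leq C\sup_U|h-h(x)|\leq C(h(y)-h(x)+C).
\]
\qed

\medskip
Our second estimate concerns five operators of the form
\[
H=m^{-1}(\dv\alpha\nabla+j\cdot\nabla),
\]
acting in $L_2(m\,dx)$. In the tube they are $L$ and $L^\dagger$, with
$(m,\alpha,j)=(\mu,\mu,\pm J)$. On the line they are $\cL$ and its adjoint
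$\cL^\dagger$, with $(m,\alpha,j)=(\rho,a,\pm V)$ by (\ref{adm}), and
\[
\widetilde\cL\psi=(D\psi')'+V\psi' .
\]
The last operator appears because $(\cL w)'=\widetilde\cL w'$. In each case
$j$ is divergence-free, tangent to the boundary, bounded by $CV$, and has flux
$\pm V$. On the line, $\Omega(r,\ell)$ means the interval $(r-\ell,r+\ell)$,
and (\ref{P}), (\ref{E}) are elementary.

For $\theta>0$ we put
\[
\Lambda=V+\theta,\qquad \|u\|_{\nu,\theta}=\|\nabla u\|_\nu+\theta\|u\|_\nu,
\qquad [f]=\sum_{k\in\mathbb Z}\sup_{\Omega_k}|f| .
\]
Given $\kappa\in(0,1)$, let $Z_\theta$ be the set of $\lambda$ with
$|\lambda|\leq2\theta\Lambda$ such that
\[
\text{either}\quad\re\lambda\geq\theta^2,\qquad\text{or}\quad
\re\lambda\geq-\kappa\theta^2~\text{ and }~|\im\lambda|\geq\theta\Lambda .
\]

\begin{lemma}\label{lr}
Let $\kappa$ be a sufficiently small constant, let $H$ be one of the five
operators, and let $\lambda\in Z_\theta$. Then $R_\lambda=(\lambda-H)^{-1}$
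exists and
\begin{equation}\label{r0}
\|R_\lambda f\|_{2,\theta}\leq C\theta^{-1}\|f\|_2 .
\end{equation}
If $\theta\leq1$ and $[f]\leq1$, then
\begin{equation}\label{r1}
\|R_\lambda f\|_{2,\theta}\leq C\Lambda^{-1/2},\qquad
\|R_\lambda f\|_\infty\leq C\Lambda^{-1},
\end{equation}
\begin{equation}\label{r2}
\|R_\lambda^2f\|_{2,\theta}\leq C\theta^{-2}\Lambda^{-1/2},\qquad
\|R_\lambda^2f\|_{\infty,\theta}\leq C(\theta\Lambda)^{-1}.
\end{equation}
If $\theta\geq1$ and $[f]\leq1$, these four norms are at most $C\theta^C$.
\end{lemma}

\noindent\textbf{Proof.} Let $(\lambda-H)u=f$, and put
$X^2=\int m|u|^2$, $Y^2=\int\alpha|\nabla u|^2$, $P=\int m|fu|$. Then
\begin{equation}\label{en}
\lambda X^2+Y^2-\int\bar u\,j\cdot\nabla u=\int mf\bar u .
\end{equation}
The third term is purely imaginary, and its modulus is at most $CVXY$. If
$\re\lambda\geq\theta^2$, then $\theta^2X^2+Y^2\leq P$. In the other case we
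take the real part of (\ref{en}), and the imaginary part multiplied by
$\theta/\Lambda$:
\[
Y^2\leq P+\kappa\theta^2X^2,\qquad \theta^2X^2\leq P+C\theta XY .
\]
For small $\kappa$ we obtain, in both cases,
\begin{equation}\label{co}
\|u\|_{2,\theta}^2+|\re\lambda|X^2\leq CP .
\end{equation}
The argument works with $P$ replaced by the modulus of the left-hand side of
(\ref{en}). So the form is coercive, and the Lax--Milgram theorem gives the
existence of $R_\lambda$ and (\ref{r0}). The statement for $\theta\geq1$
follows from (\ref{r0}) and (\ref{E}).

Let $\theta\leq1$, $\ell=\lceil1/\Lambda\rceil$ and
$U=\|u\|_{L_2(\Omega(r,\ell))}$. We claim that $U^2\leq C\ell^2P$. For
$V\leq\theta$ this is contained in (\ref{co}). Let $V>\theta$. Take the
continuous function $\chi(s)$ that equals $0$ for $s<r-\ell$, equals $1$ for
$s>r+\ell$, and is linear in between. Multiply the equation by $m\chi\bar u$,
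integrate, and take the real part. By (\ref{co}),
\[
\ell^{-1}\Big|\int_{\Omega(r,\ell)}j_1|u|^2\Big|\leq CP+C\ell^{-1}UY .
\]
Cut $\Omega(r,\ell)$ into $\ell$ slabs of width $2$. The integral of $j_1$
over each slab is $\pm2V$, with the same sign for all slabs. Comparing $u$
with its mean in each slab by (\ref{P}), we get
\[
\Big|\int_{\Omega(r,\ell)}j_1|u|^2\Big|\geq cVU^2-CVUY .
\]
Since $c/\ell\leq V\leq C$, it follows that
$(U/\ell)^2\leq CP+C(U/\ell)Y$, and the claim follows from (\ref{co}).

Applying (\ref{P}) along a chain of slabs, we now find, for every $r$,
\begin{equation}\label{loc}
\|u\|^2_{L_2(\Omega_r)}\leq C(U^2/\ell+\ell Y^2)\leq CP/\Lambda .
\end{equation}
By (\ref{co}) and (\ref{loc}), $P$ is bounded both by
$C\theta^{-1}\|f\|_2P^{1/2}$ and by $C[f](P/\Lambda)^{1/2}$. Together with
(\ref{E}), this gives
\[
P^{1/2}\leq C\min\big(\theta^{-1}\|f\|_2,\Lambda^{-1/2}[f]\big),\qquad
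\|u\|_\infty\leq C(P/\Lambda)^{1/2}+C\|f\|_\infty .
\]
The second entry of the minimum gives (\ref{r1}). The first entry, with
$R_\lambda f$ in place of $f$, gives the first bound in (\ref{r2}) and
$\|R_\lambda^2f\|_\infty\leq C\theta^{-2}\Lambda^{-1}$. Hence
\[
\|HR_\lambda^2f\|_\infty=\|\lambda R_\lambda^2f-R_\lambda f\|_\infty\leq C/\theta,
\]
and the last bound follows from (\ref{lip}).

On the line, (\ref{lip}) is obtained by integrating the equation
$(\alpha u')'+(j/\alpha)(\alpha u')=mHu$ for real $u$. If $V\geq\theta$, we
integrate from infinity. If $V<\theta$, we integrate from a point where
$|u'|\leq2\theta\|u\|_\infty$; every interval of length $1/\theta$ contains
such a point. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.} We apply (\ref{W2}) to
$u=\phi(h)$, where $\phi'\in C_0^\infty(\R)$. Since
$Lu=|\nabla h|^2\phi''(h)+V\phi'(h)$, we obtain, in the sense of
distributions,
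\begin{equation}\label{em}
\fe'=V(\fm-1).
\end{equation}
By Lemma \ref{lh}, both measures give mass at most $C$ to every unit interval,
and mass at least $c$ to every interval of length $C$. So their convolutions
with $G(1,\cdot)$ satisfy (\ref{adm}) and (\ref{disc}). This proves part 1.
The proof of part 2 has four steps.

\smallskip
\textit{Step 1. Reduction to a resolvent estimate.} Let $t\geq1$ and
$\tau=t^{-1/2}$. Let the contour $\Gamma_t$ consist of the two curves
\begin{equation}\label{cur}
\lambda=-\kappa\theta^2\pm i\theta(V+\theta),
\end{equation}
with $\theta\geq\tau$, and of the three segments that join their ends through
the points $\tau^2\pm i\tau(V+\tau)$. On the segments we put $\theta=\tau$.
Then $\lambda\in Z_\theta$ on all of $\Gamma_t$, and by Lemma \ref{lr} there is
no spectrum to the right of $\Gamma_t$. Inverting the Laplace transform and
integrating by parts, we have
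\begin{equation}\label{inv}
te^{tH}f=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}R_\lambda^2f\,d\lambda .
\end{equation}
The segments have total length at most $C\tau(V+\tau)$, and
$|e^{\lambda t}|\leq e$ on them. On the curves,
$|d\lambda|\leq C\Lambda\,d\theta$. Hence
\begin{equation}\label{int}
\int_{\Gamma_t}|e^{\lambda t}|\frac{(1+\theta)^C}{\theta\Lambda}|d\lambda|\leq C .
\end{equation}
By (\ref{r2}), it follows that $\|\nabla e^{tH}f\|_\infty\leq C[f]/t$.

Put $\tilde p(t,x,y)=p(t,x,y)/\mu(y)$. We apply the last bound to
$L,L^\dagger,\cL,\cL^\dagger$, taking for $f$ the kernels at time one. By
(\ref{one}),
\begin{equation}\label{grad}
|\nabla_x\tilde p|+|\nabla_y\tilde p|+|q_\xi|+|q_\eta|\leq C/t,\qquad t\geq2 .
\end{equation}

To each function $v$ on $\Omega$ we assign a function $\hat v$ on $\R$. For
every integer $k$ fix a point $x^k$ with $h(x^k)=k$. Let $\hat v(k)$ be the
mean of $v$ over $\Omega_{x^k_1}$, and interpolate linearly. By (\ref{hb}),
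(\ref{P}) and (c),
\begin{equation}\label{hat}
\|\hat v\|_\nu\leq C\|v\|_\nu,\qquad
\|\hat v'\|_\nu+\|v-\hat v(h)\|_\nu\leq C\|\nabla v\|_\nu,\qquad\nu=2,\infty .
\end{equation}

Now fix $x,y$. Let $f$ be the multiple of the indicator of $\Omega_{x_1}$ with
$\int\mu f=1$. Let $g\geq0$ be a smooth function supported within distance $1$
of $h(y)$, with $\int\rho g=1$ and $|g|+|g'|\leq C$. By (\ref{grad}),
\[
\Xi(t):=\int_\Omega\mu f\,(e^{t\cL}g)(h)-\int_\R\rho g\,\widehat{e^{tL^\dagger}f}
=q(t,h(x),h(y))-\tilde p(t,x,y)+O(1/t).
\]
Put $w_i=(\lambda-\cL)^{-i}g$ and $v_i=(\lambda-L^\dagger)^{-i}f$, $i=1,2$. The
Laplace transform of $\Xi$ is
\[
F(\lambda)=\int_\Omega\mu f\,w_1(h)-\int_\R\rho g\,\hat v_1 .
\]
For $\theta\geq1$ we have $|F'|\leq C\theta^C$ on $Z_\theta$. In view of
(\ref{inv}) and (\ref{int}), the theorem will follow from the estimate
\begin{equation}\label{goal}
|F'(\lambda)|\leq\frac C{\theta\Lambda},\qquad\lambda\in Z_\theta,\quad\theta\leq1 .
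\end{equation}

\smallskip
\textit{Step 2. An identity for $F$.} By (\ref{disc}), the measures
$\fm-\rho\,d\xi$ and $\fe-a\,d\xi$ have primitives $M$ and $\widetilde M$
bounded by $K_1$. By (\ref{adm}) and (\ref{em}), $\widetilde M'-VM$ is a
constant. Averaging over long intervals shows that its modulus is at most
$VK_1$. After adding a constant to $M$, we may therefore assume that
\begin{equation}\label{MM}
\widetilde M'=VM,\qquad |M|\leq2K_1,\qquad|\widetilde M|\leq K_1 .
\end{equation}

Let $Y=\lambda w_1-Vw_1'=Dw_1''+g$. The function $w_1(h)$ satisfies the Neumann
condition, and $(\lambda-L)w_1(h)=Y(h)-|\nabla h|^2w_1''(h)$. Hence
\begin{align*}
\int_\Omega\mu f\,w_1(h)&=\int_\Omega\mu v_1\big(Y(h)-|\nabla h|^2w_1''(h)\big)\\
&=\int_\Omega\mu(v_1-\hat v_1(h))\big(Y(h)-|\nabla h|^2w_1''(h)\big)
+\int_\R\hat v_1Y\,d\fm-\int_\R\hat v_1w_1''\,d\fe .
\end{align*}
Here $d\fm=\rho\,d\xi+dM$ and $d\fe=(a+VM)d\xi$. Since $\rho Y-aw_1''=\rho g$
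and $Y'+Vw_1''=\lambda w_1'$, an integration by parts turns the last two terms
into
\[
\int_\R\rho g\,\hat v_1-\int_\R M\hat v_1'Y-\lambda\int_\R M\hat v_1w_1' .
\]
Thus $F=E(w_1',v_1)+E_0(v_1)$, where
\begin{align*}
I(\psi,v)&=\int_\R M\hat v\psi,\\
E(\psi,v)&=\int_\Omega\mu(v-\hat v(h))\big(D(h)-|\nabla h|^2\big)\psi'(h)
-\int_\R M\hat v'D\psi'-\lambda I(\psi,v),\\
E_0(v)&=\int_\Omega\mu(v-\hat v(h))g(h)-\int_\R M\hat v'g .
\end{align*}
Differentiation in $\lambda$ gives
\begin{equation}\label{F}
-F'=I(w_1',v_1)+E_0(v_2)+E(w_2',v_1)+E(w_1',v_2).
\end{equation}

\smallskip
\textit{Step 3. A bound for $E$.} We show that, for $(\nu,\nu')=(2,2)$ and
$(1,\infty)$,
\begin{equation}\label{bil}
|E(\psi,v)|\leq C\big(\|\psi\|_{\nu,\theta}+\|\widetilde\cL\psi\|_\nu\big)
\|v\|_{\nu',\theta}.
\end{equation}
Since $(D\psi')'=\widetilde\cL\psi-V\psi'$, the supremum of $|\psi'|$ over a
unit interval is at most $C$ times the integral of
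$|\psi'|+|\widetilde\cL\psi|$ over that interval. Therefore
$\|\psi'(h)\|_\nu\leq C(\|\psi'\|_\nu+\|\widetilde\cL\psi\|_\nu)$. With
(\ref{hat}), this bounds the first two terms of $E$. For the third term we
have $|I|\leq C\|\psi\|_\nu\|v\|_{\nu'}$ and, by (\ref{MM}),
\[
V|I|=\Big|\int\widetilde M(\hat v\psi)'\Big|
\leq C\big(\|\psi'\|_\nu\|v\|_{\nu'}+\|\psi\|_\nu\|\nabla v\|_{\nu'}\big).
\]
As $|\lambda|\leq2\theta^2+2\theta V$, these two bounds give
$|\lambda I|\leq C\|\psi\|_{\nu,\theta}\|v\|_{\nu',\theta}$. So (\ref{bil})
holds.

\smallskip
\textit{Step 4. The four terms of (\ref{F}).} By (\ref{r1}) and (\ref{r2}),
\[
|I(w_1',v_1)|\leq C\|w_1'\|_2\|v_1\|_2\leq\frac C{\theta\Lambda},\qquad
|E_0(v_2)|\leq C\|\nabla v_2\|_\infty\leq\frac C{\theta\Lambda}.
\]
Next, $w_2'=(\lambda-\widetilde\cL)^{-1}w_1'$. By (\ref{r0}) and (\ref{r1}),
\[
\|w_2'\|_{2,\theta}+\|\widetilde\cL w_2'\|_2\leq C\theta^{-1}\|w_1'\|_2
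\leq C\theta^{-1}\Lambda^{-1/2}.
\]
Since $\|v_1\|_{2,\theta}\leq C\Lambda^{-1/2}$, the third term is at most
$C/(\theta\Lambda)$ by (\ref{bil}).

In the fourth term we separate the part of $w_1'$ that varies rapidly near the
source. Let $w_*=(\theta\Lambda-\cL)^{-1}g$. Note that
$\theta\Lambda\in Z_\theta$, so (\ref{r1}) applies to $w_*$. We have
$w_*\geq0$ and $\theta\Lambda\int\rho w_*=1$. Outside the support of $g$, the
function $w_*$ has no positive local maximum, and it tends to zero at
infinity. So it is monotone on each of the two half-lines $|\xi-h(y)|\geq1$.
Using this, and then the equation for $w_*$, we get
\[
\|w_*'\|_1\leq2\|w_*\|_\infty+C\|w_*'\|_2\leq\frac C\Lambda,\qquad
\|w_*''\|_1\leq C\big(\theta\Lambda\|w_*\|_1+V\|w_*'\|_1+\|g\|_1\big)\leq C .
\]
Also $\|\widetilde\cL w_*'\|_1=\|\theta\Lambda w_*'-g'\|_1\leq C$. By
(\ref{bil}) with $\nu=1$ and by (\ref{r2}),
\[
|E(w_*',v_2)|\leq C\|v_2\|_{\infty,\theta}\leq\frac C{\theta\Lambda}.
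\]
The remaining part $\psi=w_1'-w_*'$ satisfies
\[
(\lambda-\widetilde\cL)\psi=(\theta\Lambda-\lambda)w_*',\qquad
\widetilde\cL\psi=\lambda w_1'-\theta\Lambda w_*' .
\]
Since $[w_*']\leq C(\|w_*'\|_1+\|w_*''\|_1)\leq C/\Lambda$, it follows from
(\ref{r1}) that
\[
\|\psi\|_{2,\theta}+\|\widetilde\cL\psi\|_2\leq C\theta\Lambda^{-1/2}.
\]
By (\ref{bil}) with $\nu=2$ and by (\ref{r2}),
$|E(\psi,v_2)|\leq C/(\theta\Lambda)$. This proves (\ref{goal}) and the
theorem. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lj} and Theorem \ref{t3}.} The equation
$Le^\Phi=\lambda e^\Phi$ follows from
\[
\nabla\Phi=\cK(\lambda-\nabla\Phi\cdot\nabla\Phi),
\]
where $\cK$ corresponds to $L$. By (\ref{K}), for small $|\lambda|$ the
right-hand side is a contraction of a small ball in $L_\infty$. The fixed
point is a gradient, is analytic in $\lambda$, and is $O(|\lambda|)$. We
construct $\Psi$ from $L^\dagger$ in the same way, and normalize both
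functions to vanish at a fixed point of $\Omega$. By (\ref{LL}),
\begin{equation}\label{wr}
\dv\big(\mu(v\nabla u-u\nabla v)+uvJ\big)=\mu(vLu-uL^\dagger v).
\end{equation}
With $u=e^\Phi$, $v=e^\Psi$, this shows that $W$ does not depend on $r$. Taking
$r=y_1$, we get $We^{-\Phi(\lambda,y)-\Psi(\lambda,y)}=V+O(|\lambda|)$. The
lemma follows.

Let $n=y_1-x_1\geq0$. By (\ref{rec}), and by (\ref{W}) applied to $\Phi_2$,
\begin{equation}\label{TQ}
T=\frac{h(y)-h(x)}V,\qquad
Q=\frac1{V^3}\int_{\{x_1<s<y_1\}}|\nabla h|^2\mu+O(1).
\end{equation}
Both numbers are real and lie between $cn-C$ and $C(1+n)$. For
$|\lambda|\leq\delta$ the Cauchy estimates give
\begin{equation}\label{Th}
|\Theta|+|\Theta'|\leq C(1+n),\qquad
|\Theta+T\lambda-Q\lambda^2|\leq C(1+n)|\lambda|^3 .
\end{equation}

We now continue the resolvent of $L$ through $\lambda=0$. Fix $y$, put
$f=p(1,\cdot,y)$ and $\beta=\min(\gamma,V/2)$, and regard $\Theta$ as a
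function of $x$. Decrease $\delta$ so that $|\Theta|\leq C+\beta|s-y_1|/2$. By
(\ref{K}) and (\ref{one}), for small $\delta$ the equation
\[
\nabla U=-\cK\big(2\nabla\Phi\cdot\nabla U+e^{-\Theta}f\big)
\]
is solved by a Neumann series. The solution is analytic in $\lambda$, and
$|\nabla U|\leq Ce^{-\beta|s-y_1|}$. We normalize it by $U(+\infty)=0$. Then
$u=e^\Theta U$ satisfies $(\lambda-L)u=f$. Integrating (\ref{wr}) over $\Omega$
with this $u$ and $v=e^\Psi$, we obtain
\[
U(-\infty)e^{-\Phi(\lambda,y)}W
=\int_\Omega\mu(x)e^{\Psi(\lambda,x)}p(1,x,y)dx
=e^\lambda\mu(y)e^{\Psi(\lambda,y)} .
\]
The second equality holds because $e^{\lambda t+\Psi}$ solves
$v_t=L^\dagger v$ and grows at most exponentially. Thus
$U(-\infty)=e^\lambda A(\lambda,y)$, and
\begin{equation}\label{res}
u(\lambda,x)=e^{\lambda+\Theta}A(\lambda,y)\mathbf 1_{\{n\geq0\}}
+\widetilde u(\lambda,x),\qquad |\widetilde u|\leq Ce^{-\beta|n|/2},
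\end{equation}
where $\widetilde u$ is analytic in $|\lambda|<\delta$. For small $\lambda>0$,
(\ref{TQ}) and (\ref{Th}) show that $u$ and $\nabla u$ decay exponentially at
both ends, so $u=R_\lambda f$. By analyticity, this equality persists in the
part of the punctured disc that lies on or to the right of the curves
(\ref{cur}).

By (\ref{TQ}) and (\ref{Th}), we can choose $\omega_1\in(0,\delta/2)$ such
that
\begin{equation}\label{dec}
\re\Theta(i\omega)\leq C-cn\omega^2,\qquad|\omega|\leq\omega_1,\quad n\geq0 .
\end{equation}
Let $\lambda_\pm$ be the points of the curves (\ref{cur}) with imaginary parts
$\pm\omega_1$. We decrease $\kappa$ so that $\re\Theta\leq C-cn$ on the
horizontal segments from $\lambda_\pm$ to $\pm i\omega_1$. This is possible by
the bound on $\Theta'$, and Lemma \ref{lr} remains valid. Write
\[
p(t,x,y)=\frac1{2\pi i}\int e^{\lambda(t-1)}R_\lambda f(x)\,d\lambda,
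\]
where the contour follows the curves beyond $\lambda_\pm$ and joins
$\lambda_-$ to $\lambda_+$ inside the disc, to the right of the curves. By
Lemma \ref{lr}, the two infinite parts contribute $O(e^{-ct})$. On the finite
part we use (\ref{res}), after which the path can be moved freely in the disc.
On the vertical segment $[\lambda_-,\lambda_+]$, the term $\widetilde u$
contributes $O(e^{-ct})$. So does the main term if $n<c_*t$ and $c_*$ is
small. This proves the first assertion of the theorem.

If $n\geq c_*t$, we integrate the main term along the two horizontal segments
and the imaginary axis. This gives
\[
p(t,x,y)=\frac1{2\pi}\int_{-\omega_1}^{\omega_1}
e^{i\omega(t-T)-Q\omega^2}B(i\omega)\,d\omega+O(e^{-ct}),\qquad
B(\lambda)=A(\lambda,y)e^{\Theta+T\lambda-Q\lambda^2}.
\]
By (\ref{Th}), $|B|\leq C$ for $|\lambda|\leq2n^{-1/3}$. Hence
$|c_j|\leq Cn^{j/3}$, and
\[
\Big|B(i\omega)-\sum_{j<3N}c_j(i\omega)^j\Big|\leq C(n|\omega|^3)^N,\qquad
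|\omega|\leq n^{-1/3}.
\]
The integral of this remainder against $e^{-Q\omega^2}$ is $O(n^{-(N+1)/2})$.
By (\ref{dec}), the range $n^{-1/3}<|\omega|\leq\omega_1$ contributes
$O(e^{-cn^{1/3}})$. With an error of the same kind, the integrals of the terms
$c_j(i\omega)^j$ can be extended to the whole line, where they equal
$c_j\partial_t^jG(Q,t-T)$. This proves (\ref{exp}). Finally, $c_0,c_1,c_2$ are
the first Taylor coefficients of $A$, so they have the stated properties. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} Note that $\zeta=V(T-t)$. By
(\ref{hb}), we can take $c_*$ small and $C_*$ large so that
$|\zeta|\geq c(t+|n|)$ when $n\notin[c_*t,C_*t]$ and $t$ is large. For these
$n$, both $p$ and $p_0$ are $O(t^{-N})$ for every $N$, by Theorem \ref{t3}.

Let $c_*t\leq n\leq C_*t$. Then $Q$ is comparable to $t$, and
\[
|\partial_t^jG(Q,t-T)|\leq C_jt^{-(j+1)/2}e^{-c\zeta^2/t}.
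\]
By the bounds on $c_j$, every term with $j\geq1$ in (\ref{exp}) is
$O(t^{-1}e^{-c\zeta^2/t})$. The term with $j=0$ equals $\mu(y)G(V^2Q,\zeta)$.
By (\ref{TQ}) and (\ref{hb}), $|V^2Q-\Sigma|\leq C(1+|\zeta|)$. So this term
differs from $p_0$ by at most $C(1+|\zeta|)t^{-3/2}e^{-c\zeta^2/t}$. The first
bound in (\ref{gauss}) follows.

Integrating this bound over $|n|\leq C_*t$, we get $O(t^{-1/2})$. On the rest
of the tube, the integral of $p_0$ is exponentially small. If $X_t$ is the
reflected diffusion, then $h(X_t)-Vt$ is a martingale with quadratic variation
at most $Ct$. Hence $\int\zeta^2p\,dy\leq Ct$, and the integral of $p$ over
$|n|>C_*t$ is $O(1/t)$. Part 1 is proved.

Now suppose that $\sup|p-p_0|=o(1/t)$. For large $t$ choose $x$ with
$h(x)=-Vt-\sqrt t$. For $t'\in[t,t+1]$ and $y$ in a fixed bounded set,
\[
p(t',x,y)=\mu(y)\big(G_0+G_1\cdot(h(y)-V(t'-t))\big)+o(1/t),
\]
where $G_0$ and $G_1$ are the values of $G$ and $\partial_\zeta G$ at
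$(\Sigma(t,x),\sqrt t)$. In particular, $|G_1|\geq c/t$. We insert this into
the identity
\[
\int_t^{t+1}\!\!\int_\Omega p(t',x,y)L\phi(y)\,dy\,dt'
=\int_\Omega\big(p(t+1,x,y)-p(t,x,y)\big)\phi(y)\,dy,\qquad
\phi\in C_0^\infty(\Omega).
\]
Since $\int\mu L\phi=0$, division by $G_1$ gives in the limit
$\int\mu hL\phi=-V\int\mu\phi$. That is, $L^\dagger h=-V$. Together with
$Lh=V$ and (\ref{LL}), this means that
\[
\dv(\mu\nabla h)=0,\qquad J\cdot\nabla h=V\mu .
\]

Put $\chi=Vs-\ln\mu$, so that $\mu\nabla\chi=J$. Both $h$ and $\chi$ are
annihilated by $H=\mu^{-1}\dv(\mu\nabla)$. Their fluxes are therefore
constant, and the flux of $\chi$ is $V\neq0$. Choose the number $b$ so that
$h-b\chi$ has zero flux. By (\ref{sv}), applied with $m=\mu$ and zero drift,
$\nabla h=bJ/\mu$. Hence $|\nabla h|^2=bV$ is constant, and
\[
0=\tfrac12L|\nabla h|^2=|\nabla^2h|^2+\nabla h\cdot\nabla Lh=|\nabla^2h|^2 .
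\]
So $\nabla h$ is a constant non-zero vector. It is tangent to $\partial\Omega$,
so $\Omega$ is invariant under all translations in its direction. By (a), this
is the direction of the $x_1$-axis. \qed

\section{Periodic and stationary random tubes.}

Let $\Omega$ be a random regular tube with a non-random constant $K$. Assume
that its law is invariant and ergodic under the shift $s\to s+1$. A
$1$-periodic tube is a special case. By the uniqueness in Lemma \ref{lh},
$\mu$ and $\nabla h$ are stationary. Put
\[
\langle f\rangle=\mathbf E\int_{\Omega\cap\{0<s<1\}}f\,dx,
\]
and let $b=b(V)$ be the expected difference between the means of $h$ over
$\Omega_1$ and $\Omega_0$. By the ergodic theorem, $h(x)/s\to b$ almost surely
as $|s|\to\infty$, and $c\leq b\leq C$ by (\ref{hb}). We define
\begin{equation}\label{par}
h_1=\frac hb,\qquad\mu_1=\frac\mu{\langle\mu\rangle},\qquad
V_{\rm eff}=\frac Vb,\qquad\sigma^2=\langle|\nabla h_1|^2\mu_1\rangle,
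\end{equation}
\[
\mathcal R(t,x,y)=p(t,x,y)-\mu_1(y)\,
G\big(\sigma^2t,\,h_1(y)-h_1(x)-V_{\rm eff}t\big).
\]
In a periodic tube, $h_1-s$ is periodic and $Lh_1=V_{\rm eff}$. So (\ref{par})
gives the harmonic coordinate, the invariant density and the effective
parameters of \cite{KMV}.

\begin{theorem}\label{t4}
1) If $\Omega$ is $1$-periodic, then $|\mathcal R|\leq C/t$ for $t\geq2$,
uniformly in $x,y$ and $V\in[0,V_0]$.

2) In the general ergodic case, for each $V\geq0$, almost surely
$\sup_y|\mathcal R(t,x,y)|=o(t^{-1/2})$ as $t\to\infty$ for every
$x\in\Omega$.

3) $V_{\rm eff}/V\to\sigma^2|_{V=0}$ as $V\downarrow0$.
\end{theorem}

\noindent\textbf{Remarks.} 1. In part 1, replacing $h_1$ by $s$ changes the
Gaussian by $O(1/t)$. Integration against the initial function then gives the
$O(\varepsilon)$ estimate of \cite[Theorem 2.1, part 1]{KMV}.

2. Part 3 is the Einstein relation. It was proved in \cite{KMV} for periodic
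tubes and in \cite{LD} for ergodic conductances on $\mathbb Z$. For diffusions
in $\R^d$ with a finite range of dependence, see \cite{GMP} and, with a rate,
\cite{BX}.

\medskip
\noindent\textbf{Proof.} We apply (\ref{W}) to $h$ if $V>0$, and the Green
formula to $h\Delta h=0$ if $V=0$, on a long piece of the tube. The ergodic
theorem then gives
\begin{equation}\label{av}
\langle\mu\rangle=b\quad(V>0),\qquad\langle|\nabla h|^2\rangle=b\quad(V=0).
\end{equation}
On both half-lines, the measures $\fm$ and $\fe$ have the mean densities
\[
\bar\rho=\langle\mu\rangle/b,\qquad
\bar a=\langle|\nabla h|^2\mu\rangle/b=\bar\rho\,b^2\sigma^2 .
\]

In the periodic case both measures are $b$-periodic, and $V(\bar\rho-1)=0$ by
(\ref{av}). So the constants $\bar\rho,\bar a$ form an admissible pair. For
this pair, $q=\bar\rho^{-1}G(b^2\sigma^2t,\eta-\xi-Vt)$, and part 1 is
(\ref{main}).

If $V>0$, then $\Sigma(t,x)/t\to\bar a=b^2\sigma^2$, and part 2 follows from
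(\ref{gauss}). Let $V=0$, and take the pair from part 1 of Theorem \ref{t1}.
Then $a$ is constant, so $a=\bar a=1$. The operator $\cL=\rho^{-1}d^2/d\xi^2$
generates a time change of the Brownian motion $B$ with generator
$d^2/d\xi^2$. By scaling and the occupation time formula,
$\tau^{-1}\int_0^\tau\rho(B_u)du\to\bar\rho$ in probability. Put
$q_t(\eta)=\sqrt t\,q(t,\xi,\xi+\sqrt t\,\eta)$, where $\xi=h(x)$. It follows
that the probability measures $\rho(\xi+\sqrt t\,\eta)q_t(\eta)d\eta$ converge
weakly to $G(1/\bar\rho,\eta)d\eta$. The functions $q_t$ are uniformly
Lipschitz by (\ref{grad}), and $\rho(\xi+\sqrt t\,\cdot)\to\bar\rho$ weakly. So
$q_t\to\bar\rho^{-1}G(1/\bar\rho,\cdot)$ locally uniformly. Tightness and the
Lipschitz bound make the convergence uniform on $\R$. Since
$1/\bar\rho=b^2\sigma^2$, part 2 is proved.

Finally, let $h^V$ be the harmonic coordinate for the drift $V$, and put
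$u=h^V-\langle1\rangle h^0$. Then $|\nabla u|\leq C$ and $|\Delta u|\leq CV$. By
(\ref{fh}),
\[
\cF u(r)=V\int_{\{s<r\}}e^{V(s-r)}dx-\langle1\rangle .
\]
This function is bounded uniformly in $V$. By the ergodic theorem and Abel
summation, it almost surely tends to zero locally uniformly as $V\downarrow0$.
Estimate (\ref{sv}) with $H=\Delta$ shows that $\nabla u\to0$ locally
uniformly. By dominated convergence, $b(V)\to\langle1\rangle b(0)$. By
(\ref{par}) and (\ref{av}), this limit equals $1/\sigma^2|_{V=0}$, which
proves part 3. \qed

\end{document}
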